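\documentclass[10pt]{scrarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[top=3cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tl}{\operatorname{T}_{\ell}}
\newcommand{\good}{\operatorname{good}}
\newcommand{\ur}{\operatorname{ur}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bF}{\mathbb{F}}
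\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uC}{\underline{C}}
\newcommand{\hM}{\widehat{M}}
\numberwithin{equation}{section}

\title{On the Good Reduction of Integral Extensions of $A$-Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
The motivic cohomology of an Anderson $A$-motive over a local function field has an \emph{integral part}, defined by the maximal model, and a \emph{good $\ell$-adic part}, defined by the action of inertia. A theorem of Gazda asserts that the first lies in the second.

We give a one-page proof of this theorem in its full generality. It reduces the statement to Hensel's lemma for a polynomial in one variable whose derivative is $1$. As complements, we describe the maximal model as the set of elements with bounded Frobenius orbit, deduce Gazda's formula for the global integral part, and show that the inclusion can be strict even among regulated extensions.

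{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The number field picture}
Let $M$ be a mixed motive over a $p$-adic field $F_\fp$ with valuation ring $\cO_\fp$, and let $\ell\neq p$ be a prime. Among the extensions of the unit motive by $M$, Beilinson \cite{beilinson} singles out those coming from the $K$-theory of a regular model, and Scholl \cite{scholl} those whose $\ell$-adic realization splits over the inertia group. The two classes are expected to agree.

For the Tate motive, one inclusion is a familiar fact of Kummer theory. An integral extension is given by a unit $x$ of $\cO_\fp$. By Hensel's lemma $x$ has an unramified $\ell$th root, and this root is again a unit. Repeating the step yields a compatible system of roots fixed by inertia, which is the required splitting. The aim of this text is to show that, over function fields, an argument of the same shape applies to every motive.

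\subsection{The function field picture}
In function field arithmetic, motives are replaced by the $A$-motives of Anderson \cite{anderson}. Their motivic cohomology and its integral part were introduced by Gazda \cite{gazda}, who has since related them to regulators and to Taelman's units \cite{gazda-reg}, \cite{gazda-units}.

\subsubsection*{The setting}
Let $C$ be a smooth, projective and geometrically irreducible curve over a field $\bF$ with $q$ elements. Let $A$ be the ring of functions regular away from a closed point $\infty$, and put $K=\Frac A$. Let $\fm$ be a maximal ideal of $A$ and let $F_\fp$ be a finite extension of the completion $K_\fm$, with valuation ring $\cO_\fp$ and inertia group $I_\fp$.

Let $\uM=(M,\tau_M)$ be an $A$-motive over $F_\fp$; all definitions are recalled in Section \ref{sec:def}. Each extension of $\one$ by $\uM$ is a class $\iota(m)$ attached to some $m\in M[\fj^{-1}]$. The \emph{integral part} $\Ext^1_{\cO_\fp}(\one,\uM)$ is obtained by restricting $m$ to $M_{\cO_\fp}[\fj^{-1}]$, where $M_{\cO_\fp}$ is the maximal model, a notion going back to Gardeyn \cite{gardeyn}. The \emph{good $\ell$-adic part} $\Ext^1_{\good}(\one,\uM)_\ell$ consists of the classes that vanish in $\operatorname{H}^1(I_\fp,\Tl\uM)$.

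\subsubsection*{The integral part and the good $\ell$-adic part}
We give a new proof of the main result of \cite{gazda}, Theorem 4.60 there (Theorem \ref{thm:main} in the text).

\begin{MainTheorem}[Gazda]\label{mthm:local}
For every $A$-motive $\uM$ over $F_\fp$ and every maximal ideal $\ell\neq\fm$ of $A$, there is an inclusion of $A$-modules
\[
\Ext^1_{\cO_\fp}(\one,\uM)\subset\Ext^1_{\good}(\one,\uM)_\ell .
\]
\end{MainTheorem}

The task is to find an $\ell$-adic solution of $\xi-\tau_M\xi=m$ that is fixed by inertia. The only earlier proof we know is the original one, which treats each quotient $M/\ell^nM$ as a Frobenius space over $F_\fp$. It attaches to such a space a maximal integral model and a maximal good sublattice, shows that Frobenius is topologically nilpotent on their quotient, and relates the good sublattice to unramified cohomology through Katz's equivalence \cite[Prop.~4.1.1]{katz}, over both $F_\fp$ and $\cO_\fp$ (see \cite[\S4.1]{gazda}). This produces a solution for each $n$, and K\"onig's lemma selects a compatible system. The same reduction to Frobenius spaces, together with Hensel's lemma in several variables, is used by Caruso--Gazda \cite[\S1.2]{caruso-gazda} to compute local $L$-factors.

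Our proof uses none of these steps. Katz's equivalence requires an invertible Frobenius, and this is why good sublattices appear. But $\id-\varphi$ is surjective for \emph{any} Frobenius-semilinear map $\varphi$ on a finitely generated module over $\cO_\fp^{\ur}$, and one root of one polynomial gives a preimage (Lemma \ref{lem:key}). We may therefore solve the equation modulo $\ell$ in the span of the model itself. The error, divided by a uniformizer at $\ell$, lies in the same span, so the step can be repeated as in Kummer theory.

\begin{Remark*}
The statement of Lemma \ref{lem:key} is known. Over an algebraically closed field it is a classical relative of Lang's theorem \cite{lang}, and in general it belongs to the Artin--Schreier theory of B\"ockle--Pink \cite[Ch.~10]{boeckle-pink} and Bhatt--Lurie \cite{bhatt-lurie}. The polynomial in our proof is a form of Ore's adjoint \cite{ore}, and successive approximation is standard. Our contribution is the observation that these elementary tools suffice for Theorem \ref{mthm:local}. Gazda's longer route also gives a converse modulo $\ell^n$ \cite[Prop.~4.18]{gazda}, which the theorem does not require and which we do not recover.
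\end{Remark*}

\subsubsection*{Maximal models and the global integral part}
The proof of Theorem \ref{mthm:local} applies to any model, so the existence of a maximal one serves only to give a meaning to the notation. For completeness we prove it too: the maximal model is the set of elements whose orbit under $\tau_M$ is bounded (Proposition \ref{prop:maximal}). This description is modelled on the submodule $D^+$ of an \'etale $(\varphi,\Gamma)$-module (\cite{colmez}; see also \cite[\S2.2]{zabradi}). It leads quickly to Gazda's second main result \cite[Thm.~4.62]{gazda} (Theorem \ref{thm:global} in the text).

\begin{MainTheorem}[Gazda]\label{mthm:global}
Let $F$ be a finite extension of $K$, let $\cO_F$ be the integral closure of $A$ in $F$, and let $\uM$ be an $A$-motive over $F$. Then $\iota$ identifies $M_{\cO_F}[\fj^{-1}]/(\id-\tau_M)(M_{\cO_F})$ with the module of extensions of $\one$ by $\uM$ that are integral at every finite place.
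\end{MainTheorem}

\subsection{Plan of the paper}
Section \ref{sec:def} recalls the definitions, and Section \ref{sec:proof} contains the whole proof of Theorem \ref{mthm:local}. The last two sections are complements. Section \ref{sec:models} constructs maximal models and proves Theorem \ref{mthm:global}. Section \ref{sec:regulated} exhibits a regulated extension which has good reduction without being integral.

\section{Anderson $A$-motives and their extension modules}\label{sec:def}
The notions of this section are those of \cite[\S\S2, 4]{gazda}. Tensor products without subscript are over $\bF$. By our assumptions on $C$, the ring $A\otimes k$ is a domain for every field $k\supset\bF$.

\subsection{$A$-motives, models and extensions}
Let $F$ be a field containing $K$, and let $R\subset F$ be an $A$-subalgebra. Let $\tau$ be the endomorphism $a\otimes r\mapsto a\otimes r^q$ of $A\otimes R$, and let $\fj$ be the ideal generated by the elements
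\[
\delta_a:=a\otimes1-1\otimes a\qquad(a\in A).
\]
If $N$ is a torsion-free $A\otimes R$-module, $N[\fj^{-1}]$ is the set of $x\in N\otimes_{A\otimes R}\Frac(A\otimes R)$ such that $\fj^nx\subset N$ for some $n$.

\begin{Definition}
An \emph{$A$-motive} $\uM$ over $F$ is a finitely generated projective $A\otimes F$-module $M$ equipped with a linear isomorphism $\tau_M:(\tau^*M)[\fj^{-1}]\to M[\fj^{-1}]$.
\end{Definition}

We abbreviate $\tau_M(\tau^*x)$ to $\tau_Mx$, so that $\tau_M(fx)=\tau(f)\,\tau_Mx$. The unit motive is $\one=(A\otimes F,\tau)$.

\begin{Definition}
An \emph{$R$-model} of $\uM$ is a finitely generated $A\otimes R$-submodule $L\subset M$ that spans $M$ over $F$ and satisfies $\tau_ML\subset L[\fj^{-1}]$. A model containing all the others is called \emph{maximal} and is denoted by $M_R$.
\end{Definition}

A sequence of $A$-motives is \emph{exact} if it is so on the underlying modules. For $m\in M[\fj^{-1}]$, let $\uE_m$ be the extension of $\one$ by $\uM$ with underlying module $M\oplus(A\otimes F)e$ and with $\tau_Ee=m+e$. We write $\iota(m)$ for its class in $\Ext^1(\one,\uM)$.

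\begin{Lemma}\label{lem:iota}
The map $\iota:M[\fj^{-1}]\to\Ext^1(\one,\uM)$ is $A$-linear and surjective, with kernel $(\id-\tau_M)(M)$.
\end{Lemma}
\begin{proof}
In any extension $\uE$, a lift $e$ of $1$ identifies $\uE$ with $\uE_m$ for $m=\tau_Ee-e$. The Baer sum of $\uE_m$ and $\uE_{m'}$ is thus $\uE_{m+m'}$, and the pushout of $\uE_m$ along $a\in A$ is $\uE_{am}$. Finally, $\uE_m$ splits exactly when some lift $x+e$, with $x\in M$, is fixed by $\tau_E$. This condition reads $x-\tau_Mx=m$.
\end{proof}

\subsection{Integral extensions and extensions having good reduction}\label{subsec:good}
Now let $\uM$ be an $A$-motive over $F_\fp$. Let $F_\fp^s$ be a separable closure of $F_\fp$ with Galois group $G_\fp$, and let $\cO_\fp^{\ur}\subset F_\fp^s$ be the valuation ring of the maximal unramified extension. The maximal model $M_{\cO_\fp}$ exists by Proposition \ref{prop:maximal} below.

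\begin{Definition}
The \emph{integral part} is the sub-$A$-module $\Ext^1_{\cO_\fp}(\one,\uM):=\iota(M_{\cO_\fp}[\fj^{-1}])$.
\end{Definition}

Fix a maximal ideal $\ell\neq\fm$ of $A$, and write the completion of $A$ at $\ell$ as $\cO_\ell=\bF_\ell[\![z]\!]$. For a ring $R$ between $\cO_\fp$ and $F_\fp^s$, put
\[
\cA_\ell(R):=\varprojlim_n\,(A/\ell^n)\otimes R=(\bF_\ell\otimes R)[\![z]\!].
\]
The map $\tau$ acts on the coefficients of these series. Choose $a\in\ell\setminus\fm$. Then $a$ is a unit of $\cO_\fp$, and the constant term of $\delta_a$ as a series in $z$ is $-1\otimes a$. Hence
\begin{equation}\label{eq:unit}
u:=\delta_a\in\fj\quad\text{is invertible in }\cA_\ell(\cO_\fp).
\end{equation}

Let $\hM:=M\otimes_{A\otimes F_\fp}\cA_\ell(F_\fp^s)$. It is a direct summand of a finite free module, hence $z$-adically complete and separated. By \eqref{eq:unit}, the map $M\to\hM$ extends to $M[\fj^{-1}]\subset M[u^{-1}]$; we use the same letter for an element and its image. The rule $x\otimes f\mapsto\tau(f)\,\tau_Mx$ then extends $\tau_M$ to $\hM$, and $G_\fp$ acts on $\hM$ through $F_\fp^s$. These two actions commute and are $\cO_\ell$-linear. The \emph{$\ell$-adic realization} $\Tl\uM$ is the module of fixed points of $\tau_M$ in $\hM$. For instance, $\Tl\one=\cO_\ell$.

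The elements of $\Tl\uE_m$ above $1\in\cO_\ell$ are the $\xi+e$ with
\begin{equation}\label{eq:AS}
\xi-\tau_M\xi=m,\qquad\xi\in\hM.
\end{equation}
A solution always exists (Remark \ref{rem:exact}), so the sequence $0\to\Tl\uM\to\Tl\uE_m\to\cO_\ell\to0$ is exact. Its class in $\operatorname{H}^1(I_\fp,\Tl\uM)$ is represented by the cocycle $\sigma\mapsto\sigma\xi-\xi$.

\begin{Definition}
The extension $\iota(m)$ has \emph{good reduction with respect to $\ell$} if this class is zero. Such extensions form the module $\Ext^1_{\good}(\one,\uM)_\ell$.
\end{Definition}

In particular, $\iota(m)$ has good reduction as soon as \eqref{eq:AS} has a solution fixed by $I_\fp$.

\section{Good reduction of integral extensions}\label{sec:proof}
We keep the notation of Subsection \ref{subsec:good}, and we let $R$ be either $\cO_\fp^{\ur}$ or $F_\fp^s$. This is a Noetherian local ring with separably closed residue field. It satisfies \emph{Hensel's lemma}: for $P\in R[Y]$, monic or not, every simple root of the reduction of $P$ lifts to a root of $P$ in $R$. (For $\cO_\fp^{\ur}$, apply the usual statement in a finite unramified extension of $F_\fp$ over which $P$ and the residual root are defined.)

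\subsection{Artin--Schreier equations}

\begin{Lemma}\label{lem:key}
Let $N$ be a finitely generated $R$-module, and let $\varphi:N\to N$ be an additive map with $\varphi(rx)=r^q\varphi(x)$ for $r\in R$ and $x\in N$. Then $\id-\varphi$ is surjective.
\end{Lemma}
\begin{proof}
Let $b\in N$. As $N$ is Noetherian, there is a relation $\varphi^nb=\sum_{i=0}^{n-1}c_i\,\varphi^ib$ with $n\geq1$ and $c_i\in R$. The polynomial
\[
P(Y):=Y-\sum_{i=0}^{n-1}(c_iY)^{q^{n-i}}
\]
has derivative $1$. The reduction of $P-1$ is therefore non-constant and separable, so it has a simple root in the residue field. By Hensel's lemma, $P(y)=1$ for some $y\in R$. Then
\[
\varphi^nb=P(y)\,\varphi^nb=\sum_{i=0}^{n-1}(\id-\varphi^{n-i})(c_iy\,\varphi^ib).
\]
Since $\id-\varphi^k=(\id-\varphi)(\id+\varphi+\cdots+\varphi^{k-1})$ for all $k\geq1$, both $\varphi^nb$ and $b-\varphi^nb$ lie in the image of $\id-\varphi$. So does their sum $b$.
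\end{proof}

\begin{Proposition}\label{prop:series}
Let $\Lambda\subset\hM$ be a finitely generated $\cA_\ell(R)$-submodule stable under $\tau_M$, and let $m\in\Lambda$. Then \eqref{eq:AS} has a solution $\xi=\sum_{n\geq0}z^nx_n$ with all $x_n$ in $\Lambda$.
\end{Proposition}
\begin{proof}
The quotient $\Lambda/z\Lambda$ is finitely generated over $\bF_\ell\otimes R$, hence over $R$. Lemma \ref{lem:key}, applied to the map induced by $\tau_M$, gives $\Lambda=(\id-\tau_M)(\Lambda)+z\Lambda$. Starting from $m_0=m$, we can thus choose $x_n,m_{n+1}\in\Lambda$ with
\[
m_n=(\id-\tau_M)(x_n)+zm_{n+1}\qquad(n\geq0).
\]
The series $\xi=\sum z^nx_n$ converges in $\hM$. The sum telescopes to give $\xi-\tau_M\xi\equiv m\pmod{z^n\hM}$ for every $n$, whence \eqref{eq:AS}.
\end{proof}

\begin{Remark}\label{rem:exact}
Taking $R=F_\fp^s$ and $\Lambda=\hM$ shows that \eqref{eq:AS} is solvable for every $m$, as claimed earlier.
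\end{Remark}

\subsection{Proof of Theorem \ref*{mthm:local}}

\begin{Theorem}\label{thm:main}
Let $L$ be any $\cO_\fp$-model of $\uM$ and let $m\in L[\fj^{-1}]$. Then $\iota(m)$ has good reduction with respect to $\ell$. In particular, $\Ext^1_{\cO_\fp}(\one,\uM)\subset\Ext^1_{\good}(\one,\uM)_\ell$.
\end{Theorem}
\begin{proof}
Let $\Lambda$ be the $\cA_\ell(\cO_\fp^{\ur})$-span of $L$ in $\hM$. It is finitely generated, and $I_\fp$ fixes each of its elements. If $x\in L[\fj^{-1}]$, then $u^nx\in L$ for some $n$, so $x\in\Lambda$ by \eqref{eq:unit}. Thus $\Lambda$ contains $m$ and $\tau_ML$, and by semilinearity it is stable under $\tau_M$.

Proposition \ref{prop:series} now gives a solution $\xi=\sum z^nx_n$ of \eqref{eq:AS} with $x_n\in\Lambda$. Any $\sigma\in I_\fp$ fixes the partial sums, so $\sigma\xi-\xi\in\bigcap_nz^n\hM=0$.
\end{proof}

\section{Maximal models and the global integral part}\label{sec:models}

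\subsection{Models over a Dedekind domain}\label{subsec:models}
Let $R\supset A$ be a Dedekind domain with fraction field $F$, and let $\uM$ be an $A$-motive of rank $r$ over $F$. This covers the local and the global situations at once.

For a nonzero prime $\fp$ of $R$, the \emph{Gauss valuation} on $A\otimes F$ is given by $v_\fp(\sum a_i\otimes f_i)=\min_iv_\fp(f_i)$, where $(a_i)$ is any $\bF$-basis of $A$. It is a valuation because $A\otimes R/\fp$ is a domain. We extend it to $Q:=\Frac(A\otimes F)$, with valuation ring $D_\fp$, and then to vectors and matrices by taking the minimum over the entries. The map $\tau$ also extends to $Q$. For $f\in Q^\times$ we have $v_\fp(\tau f)=qv_\fp(f)$, and $v_\fp(f)=0$ for almost all $\fp$. We fix $a\in A\setminus\bF$. Using a basis that contains $1$ and $a$, we see that $\delta:=\delta_a\in\fj$ is a unit of every $D_\fp$.

Put $V:=M\otimes_{A\otimes F}Q$. By clearing denominators, we identify $V$ with $Q^r$ in such a way that $M\subset(A\otimes F)^r$. Then $\tau_M$ extends to the map $x\mapsto U\tau(x)$ on $V$, for some $U\in\operatorname{GL}_r(Q)$. Choose a nonzero $d\in R$ with $v_\fp(dU)\geq0$ and $v_\fp(dU^{-1})\geq0$ for all $\fp$. For $x\in V$ we obtain (compare \cite[Lem.~4.29]{gazda})
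\begin{equation}\label{eq:growth}
qv_\fp(x)-v_\fp(d)\leq v_\fp(\tau_Mx)\leq qv_\fp(x)+v_\fp(d).
\end{equation}

\begin{Definition}
An element $x\in V$ is \emph{$\fp$-bounded} if the sequence $(v_\fp(\tau_M^nx))_{n\geq0}$ is bounded below. We write $B_\fp$ for the set of these elements and put $B:=\bigcap_\fp B_\fp$.
\end{Definition}

By semilinearity, $B_\fp$ is a $D_\fp$-module, and it is stable under $\tau_M$.

\begin{Lemma}\label{lem:bounds}
If $v_\fp(x)\geq v_\fp(d)$, then $x\in B_\fp$. If $v_\fp(x)<-v_\fp(d)$, then $x\notin B_\fp$.
\end{Lemma}
\begin{proof}
In the first case \eqref{eq:growth} gives $v_\fp(\tau_Mx)\geq(q-1)v_\fp(d)\geq v_\fp(d)$. In the second it gives $v_\fp(\tau_Mx)<(q-1)v_\fp(x)\leq v_\fp(x)$. Both claims follow by iteration, as the valuations are integers.
\end{proof}

\begin{Proposition}\label{prop:maximal}
The maximal $R$-model exists. We have $M_R=M\cap B$ and $M_R[\fj^{-1}]=M[\fj^{-1}]\cap B$.
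\end{Proposition}
\begin{proof}
Let $N:=M\cap B$. Since $B$ is a module over $(A\otimes R)[\delta^{-1}]$, we have $N[\fj^{-1}]=M[\fj^{-1}]\cap B$, and this contains $\tau_MN$. By Lemma \ref{lem:bounds}, $N$ lies in the Noetherian $A\otimes R$-module $d^{-1}(A\otimes R)^r$. By the same lemma, every $x\in M$ has a multiple $cx\in N$ with $c\in R$ nonzero. Hence $N$ is a model.

Let $L$ be any model. Its span $D_\fp L$ contains $L[\fj^{-1}]$, because $\delta\in D_\fp^\times$, and is therefore stable under $\tau_M$. It is finitely generated over $D_\fp$, so $v_\fp$ is bounded below on it. Thus $L\subset B_\fp$ for all $\fp$, that is, $L\subset N$.
\end{proof}

\subsection{The integral part over a global function field}
Assume now that $F$ is finite over $K$. For example, $R$ may be $\cO_F$ or any ring of $S$-integers. For each $\fp$, let $\uM_\fp$ be the base change of $\uM$ to the completion $F_\fp$. We let $\Ext^1_R(\one,\uM)$ be the module of extensions whose base change lies in $\Ext^1_{\cO_\fp}(\one,\uM_\fp)$ for all nonzero primes $\fp$ of $R$.

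\begin{Theorem}\label{thm:global}
The map $\iota$ induces an isomorphism of $A$-modules
\[
\frac{M_R[\fj^{-1}]}{(\id-\tau_M)(M_R)}\stackrel{\sim}{\longrightarrow}\Ext^1_R(\one,\uM).
\]
\end{Theorem}
\begin{proof}
We use the same coordinates for $\uM$ and $\uM_\fp$, so that base change does not affect $\fp$-boundedness. Let $m\in M[\fj^{-1}]$. By Lemma \ref{lem:iota} and Proposition \ref{prop:maximal}, both applied to $\uM_\fp$, the class $\iota(m)$ lies in $\Ext^1_R(\one,\uM)$ if and only if
\begin{equation}\label{eq:local}
\text{for each $\fp$, there is $x_\fp\in M_\fp$ such that $m-(\id-\tau_M)(x_\fp)$ is $\fp$-bounded.}
\end{equation}
If $m\in M_R[\fj^{-1}]$, this holds with $x_\fp=0$. So the map is well defined.

Conversely, assume \eqref{eq:local}. By Lemma \ref{lem:bounds} we may take $x_\fp=0$ for almost all $\fp$. We can then write $x_\fp=\sum_{i=1}^sf_{i,\fp}\,g_i$ with $g_1,\ldots,g_s\in M_R$ and with coefficients $f_{i,\fp}\in F_\fp$ that are almost all zero. By the Chinese remainder theorem, $F\to\bigoplus_\fp F_\fp/\cO_\fp$ is onto. Choose $f_i\in F$ with $f_i-f_{i,\fp}\in\cO_\fp$ for all $\fp$, and put $x:=\sum f_ig_i\in M$. Each $x-x_\fp$ is $\fp$-bounded, and so is its image under $\id-\tau_M$. Hence $m-(\id-\tau_M)(x)$ lies in $M[\fj^{-1}]\cap B=M_R[\fj^{-1}]$. This proves surjectivity.

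Finally, suppose that $m=x-\tau_Mx$ lies in $M_R[\fj^{-1}]$, with $x\in M$. From $\tau_M^nx=x-\sum_{i<n}\tau_M^im$ we get $x\in B$, hence $x\in M_R$. This proves injectivity.
\end{proof}

\section{A regulated extension which is good but not integral}\label{sec:regulated}
Gazda shows that the inclusion of Theorem \ref{mthm:local} can be strict \cite[\S5.1]{gazda}. He conjectures that equality holds among \emph{regulated} extensions \cite[Conj.~5.8]{gazda}. These are the extensions $\uE$ having the same Hodge polygon as $\uM\oplus\one$, which means that the Frobenius maps of the two motives have the same elementary divisors at $\fj$. The following example gives a short proof of strictness and also contradicts the conjecture as stated. The class we use appears in \cite[\S3.2]{gazda} as an example of a torsion extension.

Let $A=\bF[t]$ and $\fm=(t)$, and write $\theta$ for the image of $t$ in the base field. Let $F_\fp=\bF(\!(\theta)\!)(\eta)$ with $\eta^{q-1}=-1/\theta$. Let $\uC$ be the Carlitz motive, with module $F_\fp[t]$ and $\tau_Cx=(t-\theta)\tau(x)$.

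\begin{Proposition}
The extension $\iota(\eta^q)$ of $\one$ by $\uC$ is regulated and has good reduction with respect to every $\ell\neq(t)$, but it is not integral.
\end{Proposition}
\begin{proof}
It is regulated because its Frobenius matrix is
$\left(\begin{smallmatrix}t-\theta&\eta^q\\0&1\end{smallmatrix}\right)
=\left(\begin{smallmatrix}1&\eta^q\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}t-\theta&0\\0&1\end{smallmatrix}\right)$.

Since $\theta\eta^q=-\eta$, the element $\xi:=-\eta/t$ satisfies $\xi-\tau_C\xi=\eta^q$. For $\ell\neq(t)$ it lies in $\cA_\ell(F_\fp)$ and is therefore fixed by $I_\fp$. This gives good reduction.

We may take $d=1$ in Subsection \ref{subsec:models}, so the $\fp$-bounded elements of $F_\fp(t)$ are those of non-negative valuation. If $\iota(\eta^q)$ were integral, there would be $x\in F_\fp[t]$ such that $w:=\xi-x$ satisfies $v_\fp(w-\tau_Cw)\geq0$. But $v_\fp(w)=v_\fp(\eta+tx)\leq v_\fp(\eta)<0$, and hence $v_\fp(w-\tau_Cw)=qv_\fp(w)<0$.
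\end{proof}

\begin{Remark}
The class $\iota(\eta^q)$ is killed by $t$. It thus leaves open the variant of the conjecture in which both sides are tensored with $K$.
\end{Remark}

\begin{thebibliography}{CaGa1}

\bibitem[And]{anderson} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986).

\bibitem[Bei]{beilinson} A. A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. 30 (1985).

\bibitem[BhLu]{bhatt-lurie} B. Bhatt, J. Lurie, \emph{A Riemann--Hilbert correspondence in positive characteristic}, Camb. J. Math. 7 (2019), arXiv:1711.04148.

\bibitem[B\"oPi]{boeckle-pink} G. B\"ockle, R. Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics 9 (2009).

\bibitem[CaGa]{caruso-gazda} X. Caruso, Q. Gazda, \emph{Computation of classical and $v$-adic $L$-series of $t$-motives}, arXiv:2401.12618 (2024).

\bibitem[Col]{colmez} P. Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\mathbf{GL}_2(\mathbf{Q}_p)$}, Ast\'erisque 330 (2010).

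\bibitem[Gar]{gardeyn} F. Gardeyn, \emph{The structure of analytic $\tau$-sheaves}, J. Number Theory 100 (2003).

\bibitem[Gaz1]{gazda} Q. Gazda, \emph{On the integral part of $A$-motivic cohomology}, Compositio Math. 160 (2024), arXiv:2201.09304.

\bibitem[Gaz2]{gazda-reg} Q. Gazda, \emph{Regulators in the arithmetic of function fields}, arXiv:2207.03461 (2022).

\bibitem[Gaz3]{gazda-units} Q. Gazda, \emph{A Barsotti--Weil isomorphism for Taelman units}, arXiv:2611.32767 (2026).

\bibitem[Kat]{katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350 (1973).

\bibitem[Lan]{lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956).

\bibitem[Ore]{ore} O. Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. 35 (1933).

\bibitem[Sch]{scholl} A. J. Scholl, \emph{Remarks on special values of $L$-functions}, in $L$-functions and Arithmetic, London Math. Soc. Lecture Note Ser. 153 (1991).

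\bibitem[Z\'ab]{zabradi} G. Z\'abr\'adi, \emph{Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups}, arXiv:1603.04231 (2016).

\end{thebibliography}
\end{document}
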